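\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\rr}{{\rm r}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\Cov}{{\rm Cov}\,}
\newcommand{\bK}{{\bf K}}
\newcommand{\hK}{\widehat{\bf K}}
\newcommand{\oF}{\overline F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Functional limit theorems for nested Karlin's occupancy scheme: necessary and sufficient conditions and the whole range of generations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

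\begin{abstract}
\noindent Iksanov, Kabluchko and Kotelnikova proved that, for Weibull-like probabilities $(p_k)$, the standardized numbers of occupied boxes in fixed generations of the nested Karlin scheme converge to independent copies of a stationary Gaussian process $Z$. We show that this conclusion holds if, and only if, the counting function of $(1/p_k)$ belongs to de Haan's class $\Pi$. The conclusion then extends, together with the small counts, to all generations $j=o(\log n)$, where $n$ is the number of balls, and this range is exact. We also determine all $(p_k)$ for which the Poissonized scheme has a limit of any kind. For these we find the joint limit of consecutive generations whatever the growth of $j$. It is a Gaussian process indexed by the minimizer of $\theta\log n+j\log\sum_k p_k^\theta$.
\end{abstract}

\noindent Key words: convolution equivalence; de Haan's class $\Pi$; functional limit theorem; infinite occupancy; nested hierarchy; ratio limit theorem

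\noindent 2020 Mathematics Subject Classification: Primary: 60F17. Secondary: 60G15, 60C05

\section{Introduction}

\subsection{Definition of the model}

Fix a probability distribution $(p_k)_{k\in\N}$ with infinite support. After deleting zeros we may assume that all $p_k$ are positive. The boxes of generation $j$ are the words $\rr=r_1\ldots r_j\in\N^j$; we write $|\rr|=j$ and $p_\rr:=p_{r_1}\cdots p_{r_j}$. Each ball carries an infinite word of independent letters with distribution $(p_k)$, independently of the other balls, and hits the boxes which are prefixes of that word. This is the {\it nested Karlin occupancy scheme} of \cite{IKK}. In its {\it deterministic} version the $n$th ball arrives at time $n$. In its {\it Poissonized} version it arrives at the $n$th epoch $S_n$ of an independent unit rate Poisson process $\pi$.

Let $\pi_\rr(t)$ be the number of balls in the box $\rr$ at time $t$ in the Poissonized version. Then $\pi_\rr$ is a Poisson process of rate $p_\rr$, and these processes are independent over any set of boxes none of which is an ancestor of another. For $j,l\in\N$, put
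$$K^{(j)}_t(l):=\sum_{|\rr|=j}\ind_{\{\pi_\rr(t)\geq l\}},\qquad \mathcal K^{(j)}_n(l):=K^{(j)}_{S_n}(l).$$
These count the boxes of generation $j$ with at least $l$ balls in the two versions. We study the processes $\bK_l^{(j)}(T)$ and $\hK_l^{(j)}(T)$ defined, for $u\in\R$, by
$$\bK^{(j)}_l(T,u):=\frac{K^{(j)}_{\e^{T+u}}(l)-\E K^{(j)}_{\e^{T+u}}(l)}{(\Var K^{(j)}_{\e^T}(l))^{1/2}},\qquad \hK^{(j)}_l(T,u):=\frac{\mathcal K^{(j)}_{\lfloor\e^{T+u}\rfloor}(l)-\E \mathcal K^{(j)}_{\lfloor \e^{T+u}\rfloor}(l)}{(\Var \mathcal K^{(j)}_{\lfloor\e^T\rfloor}(l))^{1/2}}.$$
The index $l$ is dropped when $l=1$. The generation $j$ may depend on $T$.

\subsection{Main results}

The symbol $\Rightarrow$ stands for weak convergence, as $T\to\infty$, in the Skorokhod space $D=D(\R)$ with the $J_1$-topology or in a countable product of such spaces. Let $\rho(t):=\#\{k: p_k\geq 1/t\}$. We write $\rho\in\Pi$ if, for some slowly varying function $L$,
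\begin{equation}\label{eq:Pi}
\lim_{t\to\infty}\frac{\rho(\lambda t)-\rho(t)}{L(t)}=\log\lambda,\qquad\lambda>0.
\end{equation}
Let $(Z_l)_{l\in\N}$ be the centered Gaussian family with
$$\E Z_l(u)Z_k(v)=\frac{\Sigma_{l,k}(\e^u,\e^v)}{(\Sigma_{l,l}(1,1)\Sigma_{k,k}(1,1))^{1/2}},\qquad \Sigma_{l,k}(s,t):=\int_0^\infty\Cov\big(\ind_{\{\pi(sy)\geq l\}},\ind_{\{\pi(ty)\geq k\}}\big)\frac{\dd y}{y}.$$
The process $Z:=Z_1$ has covariance $\log(1+\e^{-|u-v|})/\log 2$.

Theorem 1.1 of \cite{IKK} states that $(\bK^{(j)}(T))_{j\geq1}$ converges to a sequence of independent copies of $Z$ provided that \eqref{eq:Pi} holds with $L(t)=(\log t)^\beta\ell(\log t)$. Here $\beta\geq0$, and $\ell$ is slowly varying and, when $\beta=0$, eventually nondecreasing and unbounded. Our first result gives the exact condition and the exact range of generations.

\begin{thm}\label{thm:Pi}
The following statements are equivalent.

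\noindent (a) $\rho\in\Pi$.

\noindent (b) The finite-dimensional distributions of $\bK^{(1)}(T)$ converge to those of $Z$.

\noindent (c) The finite-dimensional distributions of $\hK^{(1)}(T)$ converge to those of $Z$.

\noindent (d) For all positive integers $j_1(T)<j_2(T)<\ldots$ such that $j_i(T)=o(T)$ for each $i$,
$$\big(\bK^{(j_i(T))}_l(T)\big)_{i,l\in\N}~\Rightarrow~\big(Z^{(i)}_l\big)_{i,l\in\N}\quad\text{and}\quad \big(\hK^{(j_i(T))}_l(T)\big)_{i,l\in\N}~\Rightarrow~\big(Z^{(i)}_l\big)_{i,l\in\N},$$
where $(Z^{(1)}_l)_{l\in\N}$, $(Z^{(2)}_l)_{l\in\N},\ldots$ are independent copies of $(Z_l)_{l\in\N}$.

If these statements are true, then each of the relations $\bK^{(j(T))}(T)\Rightarrow Z$ and $\hK^{(j(T))}(T)\Rightarrow Z$ holds if, and only if, $j(T)=o(T)$.
\end{thm}

\begin{rem}
The theorem of \cite{IKK} is the case $j_i(T)=i$, $l=1$ of (d), with a restricted $L$. An example outside that restriction is $p_k=C\exp(-(\log k)^\gamma)$ with $\gamma>1$. Here \eqref{eq:Pi} holds with $L(\e^x)=\gamma^{-1}x^{1/\gamma-1}\exp(x^{1/\gamma})$.
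\end{rem}

Next we ask when there is a limit at all. Let $X,X_1,X_2,\ldots$ be independent with distribution $\sum_kp_k\delta_{-\log p_k}$, and put
$$W_j:=X_1+\ldots+X_j,\qquad \oF_j(x):=\PP\{W_j>x\}=\sum_{|\rr|=j}p_\rr\ind_{\{p_\rr<\e^{-x}\}},\qquad m(\theta):=\sum_{k\geq1}p_k^\theta.$$
For $\alpha\in[0,1]$, consider the conditions
\begin{equation}\label{R}
\lim_{x\to\infty}\oF_1(x+h)/\oF_1(x)=\e^{(\alpha-1)h},\qquad h\in\R,\tag{${\rm R}_\alpha$}
\end{equation}
\begin{equation}\label{S}
\lim_{x\to\infty}\oF_2(x)/\oF_1(x)=2m(\alpha)\in[2,\infty].\tag{${\rm S}_\alpha$}
\end{equation}
Condition $({\rm R}_0)$ is the same as $\rho\in\Pi$ (Lemma \ref{lem:basic}). For $\alpha\in(0,1)$, condition \eqref{R} is Karlin's condition that $\rho$ is regularly varying of index $\alpha$, see \cite{GHP}. If $m(\alpha)=\infty$, which is always so for $\alpha=0$, then \eqref{S} follows from \eqref{R} (Proposition \ref{prop:early}). If $m(\alpha)<\infty$, the two conditions together say that the law of $X$ belongs to the convolution equivalent class $\mathcal S(1-\alpha)$.

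\begin{thm}\label{thm:criterion}
(a) The finite-dimensional distributions of $\bK^{(1)}(T)$ converge if, and only if, \eqref{R} holds for some $\alpha\in[0,1]$.

\noindent (b) The finite-dimensional distributions of $(\bK^{(j)}(T))_{j\geq1}$ converge if, and only if, \eqref{R} and \eqref{S} hold for some $\alpha\in[0,1]$. The components of the limit are independent if, and only if, $m(\alpha)=\infty$.

In both cases the convergence then holds in the $J_1$-topology.
\end{thm}

It remains to describe the limits. Under \eqref{R}, $m$ is finite on $(\alpha,\infty)$ and infinite on $(-\infty,\alpha)$, and $\log m$ is strictly convex. Put $\theta(0):=\alpha$. For $c\in(0,\infty]$, let $\theta(c)$ be the unique minimizer of $\theta/c+\log m(\theta)$ over $\theta\in[\alpha,2]$. For $s,t>0$ and $k\geq0$, put
$$J_\rr(s,t):=[s+(t-s)_+p_\rr,\ s+tp_\rr],\qquad I_{\theta,k}(s,t):=\sum_{|\rr|=k}\int_{J_\rr(s,t)}x^{\theta-1}\dd x,$$
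where the empty word has weight $1$, and
$$C_{\theta,k}(s,t):=\begin{cases}I_{\theta,k}(s,t),&0\leq\theta\leq1,\\ (s\wedge t)\big(s^{\theta-1}+m(\theta)^kt^{\theta-1}\big)-I_{\theta,k}(s,t),&1<\theta\leq2.\end{cases}$$
Given $j_0\in\N\cup\{\infty\}$, denote by $(Y^{(i)}_\theta)_{i\geq0}$ a centered Gaussian family with
\begin{equation}\label{eq:Y}
\E Y^{(i)}_\theta(u)Y^{(i+k)}_\theta(v)=\Big(\frac{j_0+i}{j_0+i+k}\,m(\theta)^{-k}\Big)^{1/2}\frac{C_{\theta,k}(\e^u,\e^v)}{C_{\theta,0}(1,1)},\qquad i,k\geq0.
\end{equation}
The first fraction is $1$ if $j_0=\infty$. If $m(\theta)=\infty$, then $m(\theta)^{-k}$ is $1$ for $k=0$ and $0$ for $k\geq1$. Note that $\Var Y_\theta^{(i)}(u)=\e^{\theta u}$. We call $(p_k)$ {\it nonlattice} if the numbers $\log(p_k/p_i)$ generate a dense subgroup of $\R$.

\begin{thm}\label{thm:all}
Assume \eqref{R}. Let $j=j(T)\to j_0\in\N\cup\{\infty\}$ and $j/T\to c\in[0,\infty]$. If $c=0$, assume also \eqref{S}; this is not needed for the convergence of a single coordinate.

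\noindent (a) $(\bK^{(j+i)}(T))_{i\geq0}\Rightarrow(Y^{(i)}_{\theta(c)\wedge1})_{i\geq0}$.

\noindent (b) Let $\e^{2T}m(2)^j\to\infty$. If $\alpha=1$ and $1<\theta(c)<2$, let $(p_k)$ be nonlattice. Then $(\hK^{(j+i)}(T))_{i\geq0}\Rightarrow(Y^{(i)}_{\theta(c)})_{i\geq0}$.

\noindent (c) If $\e^{2T}m(2)^j$ is bounded, then $\hK^{(j)}(T,0)$ has no nondegenerate normal limit point.
\end{thm}

\begin{rem}
Suppose that $\rho\in\Pi$, and let $H:=-\sum_kp_k\log p_k$ and $B$ be a Brownian motion. A single generation $j\sim c\log n$ of the deterministic scheme then passes through the following phases.
\begin{itemize}
\item For $c=0$ the limit is $Z$.
\item For $0<c<1/H$ it has covariance proportional to $(s+t)^\theta-(s\vee t)^\theta$, where $s=\e^u$, $t=\e^v$ and $\theta=\theta(c)\in(0,1)$.
\item For $c=1/H$ it is $B(\e^u)$. The Poissonized scheme keeps this limit for all larger $c$.
\item For $1/H<c<m(2)/|m'(2)|$ it is $Y^{(0)}_\theta$ with $\theta=\theta(c)\in(1,2)$.
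\item For larger $c$ it is $B(\e^{2u})$, for as long as $n^2m(2)^j\to\infty$.
\end{itemize}
Neighboring generations are asymptotically independent in the first phase only.
\end{rem}

\begin{rem}
We do not treat the lattice case excluded in Theorem \ref{thm:all}(b). Theorem \ref{thm:criterion} is proved for the Poissonized scheme only.
\end{rem}

\section{Relevant literature}

Asymptotic normality of the number of occupied boxes in a single generation goes back to Karlin \cite{Karlin}. It holds whenever the variance diverges \cite{Dutko}, even for triangular arrays \cite{HJ}; see \cite{GHP} for a survey. Functional limit theorems under Karlin's condition with positive index are in \cite{CK,DW}. In particular, for $j=1$ the processes $Y^{(0)}_\theta$ with $0<\theta\leq1$ are known. Barbour and Gnedin \cite{BG} showed that the full vector of small counts converges only under a regular variation condition. Theorem \ref{thm:criterion}(a) is an analogue of their converse, in which we observe one count at different times and do not assume that the variance diverges.

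The works closest to ours are \cite{IKK} and its sequel \cite{IK}, where the family $(Z_l)$ was found and the theorem of \cite{IKK} was extended to all $l$. Both deal with fixed generations. Both allow a general $L$ in \eqref{eq:Pi} for the first generation, but require the special form of $L$ for the others. It is pointed out in \cite{IKK} that the generations $j\to\infty$, $j=o(\log n)$ had not been studied. Such generations have been studied for random $(p_k)$ generated by stick-breaking \cite{BDI,IMS}. For $j$ of order $\log n$, Bertoin \cite{Bertoin} proved, in the setting of multiplicative cascades, a one-dimensional central limit theorem when $j=c\log n+O(1)$ and $\theta(c)<1$. First-order asymptotics in late generations are in \cite{Bertoin,IM}. Phase transitions of a similar kind, and one-dimensional limit laws, are known for the profile of binary tries \cite{PHNS}.

Several ideas below have earlier sources. That \eqref{R} passes from $\oF_1$ to $\oF_j$ for fixed $j$ is due to Embrechts and Goldie \cite{EG}. We need uniformity in $j$, and obtain it from the symmetry identity behind Panjer's recursion \cite{Panjer}. The fixed $j$ part of Proposition \ref{prop:S} is classical, see \cite{CNW}. Proposition \ref{prop:late} is a ratio limit theorem in the tradition of Chung and Erd\H{o}s \cite{CE} and Stone \cite{Stone}, and its second step follows the step-counting idea of Neveu \cite{Neveu}. The necessity of \eqref{S} rests on a theorem of Foss and Korshunov \cite{FK}.

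\section{Informal derivation of the limit processes}

This section is not used in the proofs. The fluctuations at time $\e^T$ come from the boxes with $-\log p_\rr=T+O(1)$. If the points $-\log p_\rr-T$, $|\rr|=j$, have density approximately proportional to $\e^{\theta x}$ with $\theta\leq1$, then summing the covariances of the indicators gives $I_{\theta,0}$. So the task is to find $\theta$.

If $j=o(T)$, letters with bounded $-\log p_k$ can make up only a negligible part of the total $T$. The local density is therefore inherited from the rare letters, and $\theta=\alpha$. If $j\sim cT$, the letter $k$ occurs in a typical relevant word with frequency $p_k^\theta/m(\theta)$, and the large deviation principle selects $\theta=\theta(c)$. When $\theta(c)>1$, most balls are alone in their boxes. The Poissonized count then merely follows $\pi$, while the deterministic count records the collisions.

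\section{Auxiliary results}

From now on $\tau:=\e^T$, and limits are taken as $T\to\infty$ unless stated otherwise. All statements in which $j=j(T)$ remain true, with the same proofs, along sequences $T_n\to\infty$. Put
$$q_j(t):=\frac{\dd}{\dd t}\E K_t^{(j)}=\sum_{|\rr|=j}p_\rr\e^{-tp_\rr}.$$
This function is decreasing and convex, and $q_j\leq q_{j+1}\leq1$. By monotonicity, pointwise convergence of ratios such as $q_j(s\tau)/q_j(\tau)$ to a continuous function of $s>0$ is locally uniform.

\subsection{Ratio limit theorems}

\begin{lemma}\label{lem:basic}
Condition \eqref{R} holds if, and only if, $q_1$ is regularly varying at $\infty$ of index $\alpha-1$. Condition $({\rm R}_0)$ holds if, and only if, $\rho\in\Pi$. Under \eqref{R}, $\lim_{t\to\infty}tq_1(t)=\infty$, and $(p_k)$ is nonlattice if $\alpha<1$.
\end{lemma}
\begin{proof}
The first claim is Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$]{BGT} for the measure $\sum_kp_k\delta_{p_k}$. The second was noted in \cite{IK}. It follows from the identity $t\oF_1(\log t)=t\int_t^\infty y^{-2}\rho(y)\dd y-\rho(t)$ and de Haan's theorem \cite[Theorem 3.7.1]{BGT}, by which the right-hand side is asymptotic to a slowly varying $L(t)$ exactly when \eqref{eq:Pi} holds.

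Let $\alpha<1$ and $h>0$. Then $\PP\{x<X\leq x+h\}\sim(1-\e^{(\alpha-1)h})\oF_1(x)$, so that $(x,x+h]$ contains an atom of $X$ for all large $x$. As $h$ is arbitrary, $(p_k)$ is nonlattice. That atom has mass at least $\e^{-x-h}$. For $\alpha=0$ this gives $\liminf_{x\to\infty}\e^x\oF_1(x)\geq(\e^h-1)^{-1}$, whence $tq_1(t)\geq\e^{-1}t\oF_1(\log t)\to\infty$. For $\alpha>0$, $tq_1(t)$ is regularly varying of positive index.
\end{proof}

The next proposition is the key to Theorem \ref{thm:Pi}.

\begin{assertion}\label{prop:early}
Assume \eqref{R} and let $j=o(T)$. Then, for $h\in\R$ and $s>0$,
$$\oF_j(T+h)\sim\e^{(\alpha-1)h}\oF_j(T),\qquad q_j(s\tau)\sim\Gamma(2-\alpha)s^{\alpha-1}\oF_j(T),\qquad\liminf\frac{q_{j+1}(\tau)}{q_j(\tau)}\geq m(\alpha).$$
\end{assertion}
\begin{proof}
Let $M>h>0$, $\gamma>0$ and an interval $B\subset(-h,\infty)$ be such that
\begin{equation}\label{eq:comp1}
\PP\{z<X\leq z+h\}\leq\gamma\,\PP\{X\in z+B\},\qquad z\geq M.
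\end{equation}
We claim that, for all $j\in\N$ and $x\geq M$,
\begin{equation}\label{eq:comp2}
\Big(1-\frac{j(M+h)}{x}\Big)\PP\{x<W_j\leq x+h\}\leq\gamma\,\frac{M+h}{M-h}\,\PP\{W_j\in x+B\}.
\end{equation}
By symmetry, $\PP\{W_j\in A\}=j\E[X_1/W_j;\,W_j\in A]$ for every Borel set $A$. The variable $\zeta:=x-(W_j-X_1)\leq x$ is independent of $X_1$. On $\{x<W_j\leq x+h\}=\{\zeta<X_1\leq\zeta+h\}$ we have $X_1/W_j\leq(\zeta+h)/x$. Splitting according to whether $\zeta<M$ and using \eqref{eq:comp1}, we see that the left-hand side of \eqref{eq:comp2} is at most
$$j\,\E\Big[\frac{\zeta+h}{x};\,\zeta\geq M,\ \zeta<X_1\leq\zeta+h\Big]\leq\gamma\,\frac{M+h}{M-h}\,j\,\E\Big[\frac{\zeta-h}{x};\,\zeta\geq M,\ X_1\in\zeta+B\Big].$$
On the last event $W_j\in x+B$ and $X_1>\zeta-h>0$, so that $X_1/W_j=X_1/(X_1+x-\zeta)\geq(\zeta-h)/x$. The symmetry identity now gives \eqref{eq:comp2}.

Put $\beta:=\e^{(\alpha-1)h}$ and fix $\varepsilon>0$. For large $M$, \eqref{eq:comp1} holds with $B=(0,\infty)$ and $\gamma=1-\beta+\varepsilon$. By \eqref{eq:comp2}, $\oF_j(x+h)\geq(\beta-2\varepsilon)\oF_j(x)$ whenever $x/j$ is large enough. If $\alpha<1$, then \eqref{eq:comp1} also holds with $B=(-h,0]$ and $\gamma=\beta+\varepsilon$. Summing the resulting inequalities \eqref{eq:comp2} at the points $x+h,x+2h,\ldots$ gives $\oF_j(x+h)\leq(\beta+2\varepsilon)\oF_j(x)$ whenever $x/j$ is large enough. For $\alpha=1$ this bound is trivial. Thus $\oF_j(x+h)/\oF_j(x)\to\beta$ as $x/j\to\infty$, uniformly in $j$, and the first claim follows.

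In particular, $\oF_j(x)\leq\e^2\oF_j(x+1)$ for all $x\geq T/2$ when $T$ is large. Hence $\oF_j(T-y)\leq\e^{2y+2}\oF_j(T)$ for $0\leq y\leq T/2$. For $y>T/2$ and large $T$ we have $\oF_j(T-y)\leq1\leq\e^{2T}\oF_1(T)\leq\e^{4y}\oF_j(T)$. If $G$ is a standard Gumbel variable, then $q_j(s\tau)=\E\oF_j(T+\log s+G)$, $\E\e^{-4G}<\infty$ and $\E\e^{(\alpha-1)G}=\Gamma(2-\alpha)$. So the second claim follows by dominated convergence. The third follows from Fatou's lemma and the identity $q_{j+1}(\tau)=\sum_kp_kq_j(p_k\tau)$.
\end{proof}

\begin{assertion}\label{prop:S}
Assume \eqref{R} and \eqref{S}. If $j=o(T)$ and $j\to j_0\in\N\cup\{\infty\}$, then $q_{j+1}(\tau)/q_j(\tau)\to(1+1/j_0)m(\alpha)$.
\end{assertion}
\begin{proof}
By Proposition \ref{prop:early}, we may assume that $m(\alpha)<\infty$ and work with $\oF_{j+1}(T)/\oF_j(T)$. Put $m_M:=\E[\e^{(1-\alpha)X};X\leq M]$, so that $m_M\uparrow m(\alpha)$ as $M\to\infty$. For fixed $j$,
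\begin{equation}\label{eq:onejump}
\PP\{W_j>x,\ X_2\leq M,\ldots,X_j\leq M\}\sim m_M^{j-1}\oF_1(x),\qquad x\to\infty.
\end{equation}
With $j=2$ and \eqref{S}, this gives $\PP\{X_1\wedge X_2>M\,|\,W_2>z\}\to1-m_M/m(\alpha)$ as $z\to\infty$. Given $\varepsilon>0$, choose $M_0$ and $z_0$ such that this probability is at most $\varepsilon$ for $M=M_0$ and $z\geq z_0$. If $M\geq M_0$ and $\oF_1(M)\leq\varepsilon\oF_2(z_0)$, it is then at most $\varepsilon$ for all $z\in\R$. Conditioning on $X_3,\ldots,X_j$ shows that, for all large $M$,
\begin{equation}\label{eq:twojumps}
\PP\{X_1\wedge X_2>M\,|\,W_j>x\}\leq\varepsilon\qquad\text{for all }j\geq2\text{ and }x\in\R.
\end{equation}
For fixed $j$ and $x>jM$, it follows that $j$ times the left-hand side of \eqref{eq:onejump} lies between $(1-j^2\varepsilon)\oF_j(x)$ and $\oF_j(x)$. Hence $\oF_j(x)\sim jm(\alpha)^{j-1}\oF_1(x)$, which settles the case $j_0<\infty$.

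Let $j_0=\infty$, and let $\eta$ be the proportion of $X_1,\ldots,X_{j+1}$ that exceed $M$. By exchangeability and \eqref{eq:twojumps},
$$\PP\{X_1>M\,|\,W_{j+1}>T\}^2\leq\E[\eta^2\,|\,W_{j+1}>T]\leq\varepsilon+1/j.$$
Also, $\PP\{X_1\leq M,W_{j+1}>T\}\sim m_M\oF_j(T)$ by Proposition \ref{prop:early}. It remains to let $M\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{assertion}\label{prop:late}
Assume \eqref{R}. Let $j\to\infty$, $j/T\to c$, and fix $i\geq0$ and $s>0$.

\noindent (a) If $c>0$ and $\theta:=\theta(c)\wedge1$, then $q_{j+i}(s\tau)/q_j(\tau)\to m(\theta)^is^{\theta-1}$.

\noindent (b) Let $c\geq0$ and $\theta:=\theta(c)\geq1$, and let $(p_k)$ be nonlattice if $1<\theta<2$. Then
$$(1-q_{j+i}(s\tau))/(1-q_j(\tau))\to m(\theta)^is^{\theta-1}.$$
\end{assertion}
\begin{proof}
Put $\kappa=1$, $\phi(y)=\e^{-y}$ in case (a), and $\kappa=2$, $\phi(y)=1-\e^{-y}$ in case (b). If $c>0$, then $\theta$ minimizes $\theta/c+\log m(\theta)$ over $[\alpha,\kappa]$. In all cases $m(\theta)<\infty$. Under a new measure $\widetilde\PP$, let the $X_i$ be independent with law $m(\theta)^{-1}\sum_kp_k^\theta\delta_{-\log p_k}$. The function $\psi(x):=\e^{(1-\theta)x}\phi(\e^x)$ is continuous with values in $(0,1]$, and
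\begin{equation}\label{eq:tilt}
\sum_{|\rr|=j}p_\rr\phi(\e^xp_\rr)=\e^{(\theta-1)x}m(\theta)^jA_j(x),\qquad A_j(x):=\widetilde\E\psi(x-W_j).
\end{equation}
Our assumptions also hold with $j+i$ in place of $j$. So it is enough to prove that $A_j(T+h)\sim A_j(T)\sim A_{j+1}(T)$ for all $h\in\R$.

\smallskip\noindent{\sc Step 1.} We show that $\log A_j(x)=o(j)$ for $x=T+u$, with $u$ fixed. If $c=0$, then $\theta=\alpha=1$, $\psi$ is increasing, and $A_j(x)\geq\psi(0)\PP\{X\leq x/j\}^j=\e^{-o(j)}$. Let $c>0$ and $a:=\widetilde\E X\in(0,\infty]$. The right derivative at $\theta$ of the minimized function is $1/c-a$, and $W_j/j\to a$ in $\widetilde\PP$-probability. There are three cases.

If $a>1/c$, then $\theta=\kappa$, so that $\psi(-\infty)=1$. Since $x-W_j\to-\infty$ in probability, $A_j(x)\to1$.

If $a<1/c$, then $\theta=\alpha$. By \eqref{eq:tilt} and Lemma \ref{lem:basic}, the positive continuous function $A_1(\log t)$ is slowly varying. As $x=O(j)$,
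$$A_j(x)=\widetilde\E A_1(x-W_{j-1})\geq\widetilde\PP\{W_{j-1}\leq x\}\inf_{0\leq y\leq x}A_1(y)=\e^{-o(j)}.$$

If $a=1/c$, choose atoms $y_1<a<y_2$ of $X$, each of $\widetilde\PP$-mass at least $\delta>0$. Let $n:=\lfloor\varepsilon j\rfloor$ with $\varepsilon\in(0,1)$. With probability tending to one, $x-W_{j-n}\in[ny_1,ny_2]$. On this event some choice of the last $n$ steps from $\{y_1,y_2\}$ makes $|x-W_j|\leq y_2-y_1$. Hence $A_j(x)\geq{\rm const}\cdot\delta^{\varepsilon j}$ for large $T$, and $\varepsilon$ is arbitrary.

\smallskip\noindent{\sc Step 2.} Let $y$ be an atom of $X$ of $\widetilde\PP$-mass $w$, and let $\eta$ be the proportion of $X_1,\ldots,X_{j+1}$ equal to $y$. By symmetry, $wA_j(x-y)=\widetilde\E[\eta\psi(x-W_{j+1})]$. By Hoeffding's inequality, for every $\varepsilon>0$,
$$w|A_j(x-y)-A_{j+1}(x)|\leq\varepsilon A_{j+1}(x)+2\e^{-2\varepsilon^2j}.$$
Step 1, applied to $j+1$, now gives
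\begin{equation}\label{eq:shift}
A_j(T+u-y)\sim A_{j+1}(T+u),\qquad u\in\R.
\end{equation}
Therefore the group $\mathcal G$ of all $h$ such that $A_j(T+u+h)\sim A_j(T+u)$ for every $u$ contains all differences of atoms of $X$.

If $\theta\in\{1,2\}$, then $\psi$ is monotone, hence so is $A_j$. Since $\mathcal G\neq\{0\}$, it follows that $A_j(T+h)\sim A_j(T)$ for all $h$. If $\theta\notin\{1,2\}$, then $\mathcal G$ is dense, by Lemma \ref{lem:basic} or by assumption. The monotone functions $h\mapsto\e^{(\theta-1)h}A_j(T+h)/A_j(T)$ converge to $\e^{(\theta-1)h}$ on $\mathcal G$, hence everywhere. In both cases \eqref{eq:shift} yields $A_{j+1}(T)\sim A_j(T)$.
\end{proof}

\subsection{An invariance principle}

Consider a triple $(j,f,b)$ depending on $T$, where $j\in\N$, $b\to\infty$, and $f:\{0,1,\ldots\}\to\R$ satisfies $f(0)=0$ and $g(n):=f(n+1)-f(n)\in[-1,1]$. Put
$$N(t):=\sum_{|\rr|=j}f(\pi_\rr(t)),\qquad U(t):=\sum_{|\rr|=j}p_\rr g(\pi_\rr(t)),\qquad Q(t):=\sum_{|\rr|=j}p_\rr g(\pi_\rr(t))^2.$$
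Then $|U|\leq1$ and $Q\leq1$. The process $\mathcal M(t):=N(t)-\int_0^tU(y)\dd y$ is a square-integrable martingale with predictable quadratic variation $\int_0^tQ(y)\dd y$. Define
$${\bf N}(T,u):=\frac{N(\e^{T+u})-\E N(\e^{T+u})}{b^{1/2}},\qquad\widehat{\bf N}(T,u):=\frac{N(S_{\lfloor\e^{T+u}\rfloor})-\E N(S_{\lfloor\e^{T+u}\rfloor})}{b^{1/2}}.$$
The following conditions are understood locally uniformly in $s\in(0,\infty)$:
\begin{gather}
\Var N(s\tau)+\tau\E Q(s\tau)+\tau^2\Var U(s\tau)=O(b),\tag{H1}\label{H1}\\
\sum\nolimits_{|\rr|=j}\E\big(f(\pi_\rr(s\tau))-\E f(\pi_\rr(s\tau))\big)^4=o(b^2),\tag{H2}\label{H2}\\
\tau(\E U(s\tau))^2=o(b).\tag{H3}\label{H3}
\end{gather}

\begin{assertion}\label{prop:inv}
(a) Take countably many triples, each satisfying \eqref{H1} and \eqref{H2}. The corresponding processes ${\bf N}(T)$ are jointly tight, and every limit point is a centered Gaussian family with continuous paths. Joint convergence holds if, and only if, all covariances converge, and their limits are then the covariances of the limit family.

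\noindent (b) Under \eqref{H1} and \eqref{H3}, $\Var N(S_{\lfloor\tau\rfloor})=\Var N(\tau)+o(b)$, and $\sup_{|u|\leq A}|\widehat{\bf N}(T,u)-{\bf N}(T,u)|\to0$ in probability for every $A>0$.
\end{assertion}
\begin{proof}
{\sc Step 1: tightness.} For $|u|\leq A$,
$${\bf N}(T,u)={\bf N}(T,-A)+b^{-1/2}\big(\mathcal M(\e^{T+u})-\mathcal M(\e^{T-A})\big)+b^{-1/2}\int_{\e^{T-A}}^{\e^{T+u}}(U(y)-\E U(y))\dd y.$$
By \eqref{H1}, the first term is bounded in $L^2$, and the increment of the third term between $u$ and $v$ has second moment $O((u-v)^2)$. So the third term is tight in $C[-A,A]$ by Kolmogorov's criterion.

Since $x\mapsto x^2$ is $2$-Lipschitz on $[-1,1]$, we have $\Var Q\leq4\Var U$, whence $\E Q(s\tau)^2=O(b^2/\tau^2)$. The same criterion then shows that the predictable quadratic variation of the second term is tight in $C[-A,A]$. Square-integrable martingales starting at $0$ with this property are tight in $D$ \cite[Theorem VI.4.13]{JS}. Their jumps are at most $b^{-1/2}$, so that all limit points are continuous.

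\smallskip\noindent{\sc Step 2: normality.} A finite linear combination of values of our processes has the form $\sum_\rr\xi_\rr$. Here $\rr$ runs through at most $d$ generations, with $d$ fixed, and $\xi_\rr$ is a centered functional of $\pi_\rr$. By \eqref{H1} and \eqref{H2}, $\sum_\rr\E\xi_\rr^2\leq C$ and $\sum_\rr\E\xi_\rr^4\leq\delta^2$, where $0<\delta=\delta(T)\to0$. In the rest of this step only boxes of these generations are considered.

Call $\rr$ {\it heavy} if the sum of $\E\xi_{\rr'}^2$ over $\rr$ and its descendants exceeds $\delta^{1/2}$, and {\it light} otherwise. Each generation has at most $C\delta^{-1/2}$ heavy boxes, and $\E\xi_\rr^2\leq\delta$ for all $\rr$. By independence within a generation, the sum over the heavy boxes has $L^2$-norm at most $d(C\delta^{1/2})^{1/2}\to0$.

Descendants of light boxes are light. Thus the light boxes split into groups, each consisting of a light box with no light ancestor and all its descendants. The sums $\Xi$ of $\xi_\rr$ over different groups are independent. Splitting a group into generations gives
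$$\E\Xi^4\leq d^3\sum_{\rr\text{ in the group}}\big(\E\xi_\rr^4+3\delta^{1/2}\E\xi_\rr^2\big).$$
The total over all groups is at most $d^3(\delta^2+3C\delta^{1/2})\to0$. By Lyapunov's theorem, along any sequence on which the variance of $\sum_\rr\xi_\rr$ converges, this sum converges to a centered normal law with the limiting variance. Together with Step 1 this proves (a).

\smallskip\noindent{\sc Step 3: de-Poissonization.} All estimates are uniform in $t\in[\e^{T-A},\e^{T+A}]$. Let $I$ be the interval with endpoints $t$ and $S_{\lfloor t\rfloor}$. Since $\E(S_{\lfloor t\rfloor}-t)^{16}=O(t^8)$,
$$w(y):=\PP\{y\in I\}^{1/4}\leq C(1+|y-t|t^{-1/2})^{-4}.$$
Thus $\int w(y)\dd y=O(\tau^{1/2})$, and the integral over $|y-t|>t/2$ is $o(1)$. For $|y-t|\leq t/2$, we have $\E(U(y)-\E U(y))^4\leq4\Var U(y)=O(b/\tau^2)=o(b^2/\tau^2)$. With \eqref{H3} this gives $\|U(y)\|_4=o((b/\tau)^{1/2})$. By the inequalities of Minkowski and H\"older,
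$$\Big\|\int_I|U(y)|\dd y\Big\|_2\leq\int\|U(y)\|_4\,w(y)\dd y=o(b^{1/2}).$$
By optional stopping and the inequality $Q^2\leq Q$,
$$\E\big(\mathcal M(S_{\lfloor t\rfloor})-\mathcal M(t)\big)^2=\E\int_IQ(y)\dd y\leq\int(\E Q(y))^{1/2}w(y)^2\dd y=O(b^{1/2}).$$
Therefore $\|N(S_{\lfloor t\rfloor})-N(t)\|_2=o(b^{1/2})$. This proves the claim about the variances and shows that $\E N(S_{\lfloor t\rfloor})=\mu(t)+o(b^{1/2})$, where $\mu(t):=\E N(t)$.

By Kolmogorov's inequality, $\sup_t|S_{\lfloor t\rfloor}-t|$ is of order $\tau^{1/2}$ in probability. Since $\mu'=\E U$, condition \eqref{H3} implies that $b^{-1/2}\sup_t|\mu(S_{\lfloor t\rfloor})-\mu(t)|\to0$ in probability. Hence, up to an error which tends to zero in probability uniformly in $|u|\leq A$, $\widehat{\bf N}(T,u)$ equals ${\bf N}(T,\log S_{\lfloor\e^{T+u}\rfloor}-T)$. This time change converges to the identity uniformly in probability, and Step 1 completes the proof.
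\end{proof}

\subsection{Covariances}

\begin{lemma}\label{lem:cov}
For $s,t>0$, $j,l,l'\in\N$ and $k\geq0$,
\begin{gather}
\Cov(K^{(j)}_{s},K^{(j+k)}_{t})=\sum_{|\rr|=k}\int_{J_\rr(s,t)}q_j(x)\dd x,\label{eq:cov}\\
\big|\Cov(K^{(j)}_s(l),K^{(j+k)}_t(l'))\big|\leq t\sum_{|\rr|=j}p_\rr\PP\{\pi_\rr(s)<l\}\leq C_l\,tq_j(s/2).\label{eq:cross}
\end{gather}
The intervals in \eqref{eq:cov} lie in $[s,s+t]$ and have total length $s\wedge t$.
\end{lemma}
\begin{proof}
Only pairs consisting of a box $\rr'$ with $|\rr'|=j$ and a box $\rr'\rr$ with $|\rr|=k$ contribute. For $l=l'=1$, such a pair contributes $\exp(-(s+(t-s)_+p_\rr)p_{\rr'})-\exp(-(s+tp_\rr)p_{\rr'})$. Summation gives \eqref{eq:cov}. The length of $J_\rr(s,t)$ is $(s\wedge t)p_\rr$.

For $|\rr|=j$, let $V_\rr\in[0,\pi_\rr(t)]$ be the part of $K_t^{(j+k)}(l')$ that comes from the boxes with prefix $\rr$. Both $\E[V_\rr;\pi_\rr(s)<l]$ and $\E V_\rr\,\PP\{\pi_\rr(s)<l\}$ lie between $0$ and $tp_\rr\PP\{\pi_\rr(s)<l\}$. For the former this holds because $\E[\pi_\rr(t)\,|\,\pi_\rr(s)]$ is nondecreasing in $\pi_\rr(s)$. Since $\PP\{\pi(y)<l\}\leq C_l\e^{-y/2}$, \eqref{eq:cross} follows.
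\end{proof}

\begin{lemma}\label{lem:verify}
Assume \eqref{R}, and let $j=j(T)$ be such that $q_j(s\tau)/q_j(\tau)\to s^{\theta-1}$ for all $s>0$ and some $\theta\in[0,1]$. Then $b:=\tau q_j(\tau)\to\infty$, and the triple $(j,f,b)$ with $f(n)=\ind_{\{n\geq l\}}$ satisfies \eqref{H1} and \eqref{H2}. If $\theta<1$, it also satisfies \eqref{H3}.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}, $b\geq\tau q_1(\tau)\to\infty$. Here $g(n)=\ind_{\{n=l-1\}}$. Hence $\E Q(t)=\E U(t)$, $t\Var U(t)$ and, by \eqref{eq:cross}, $t^{-1}\Var N(t)$ are all at most a constant times $q_j(t/2)$. This gives \eqref{H1}. The fourth central moment of an indicator does not exceed its variance, which gives \eqref{H2}. As $q_j\leq1$, we have $\limsup q_j(\tau)\leq s^{1-\theta}$ for every $s>0$. So $q_j(\tau)\to0$ if $\theta<1$, and \eqref{H3} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

\noindent{\sc Proof of (a).} Let $\theta:=\theta(c)\wedge1$. By Propositions \ref{prop:early}, \ref{prop:S} and \ref{prop:late}(a),
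\begin{equation}\label{eq:ratios}
\frac{q_{j+i}(s\tau)}{q_{j+i}(\tau)}\to s^{\theta-1},\qquad\frac{q_{j+i}(\tau)}{q_{j+i+k}(\tau)}\to\frac{j_0+i}{j_0+i+k}\,m(\theta)^{-k}.
\end{equation}
Condition \eqref{S} enters only through the second relation with $k\geq1$. The first relation and \eqref{eq:cov} give
\begin{equation}\label{eq:covasym}
\Cov\big(K^{(j+i)}_{s\tau},K^{(j+i+k)}_{t\tau}\big)\sim\tau q_{j+i}(\tau)I_{\theta,k}(s,t).
\end{equation}
Thus the covariances of $(\bK^{(j+i)}(T))_{i\geq0}$ converge to \eqref{eq:Y}. Lemma \ref{lem:verify} and Proposition \ref{prop:inv}(a) finish the proof.

\smallskip\noindent{\sc Proof of (b).} Now let $\theta:=\theta(c)$. If $\theta<1$, the claim follows from (a), Lemma \ref{lem:verify} and Proposition \ref{prop:inv}(b). Let $\theta\geq1$. Put
$$q:=q_j(\tau),\qquad b:=\tau q(1-q),\qquad f(n):=\ind_{\{n\geq1\}}-qn.$$
Then $N(t)=K_t^{(j)}-q\pi(t)$ and $N(S_n)=\mathcal K_n^{(j)}-qn$, so that $\widehat{\bf N}(T)$ is a multiple of $\hK^{(j)}(T)$. We apply Proposition \ref{prop:inv} to this triple and to its counterparts for the generations $j+i$. The assumptions are stable under replacing $j$ by $j+i$, so it suffices to do the calculations for $j$ and $j+k$.

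Relations \eqref{eq:ratios} hold with $1$ in place of $\theta$. The conclusion of Proposition \ref{prop:late}(b) holds as well. Indeed, if $j_0<\infty$, then $\theta=1$ and $q_{j+i}(s\tau)\to0$, so that it is trivial. Consequently, locally uniformly in $s>0$,
$$\Delta(s):=\frac{q_j(s\tau)-q}{q(1-q)}=\frac{q_j(s\tau)}{q}-\frac{1-q_j(s\tau)}{1-q}~\to~1-s^{\theta-1}.$$
If $\theta>1$, then $q\to1$, because $\limsup(1-q)\leq s^{1-\theta}$ for every $s>0$.

Let $y_\rr:=\tau p_\rr$ for $|\rr|=j$, $y^*:=1\vee\max_\rr y_\rr$ and $\Lambda:=\sum_\rr y_\rr^2=\tau^2m(2)^j$. By assumption, $\Lambda\to\infty$. For large $T$,
\begin{equation}\label{eq:Lambda}
\tau(1-q)=\sum_{|\rr|=j}y_\rr(1-\e^{-y_\rr})\geq\frac{\Lambda}{2y^*}\geq\frac{\Lambda^{1/2}}{2}.
\end{equation}
Since also $\tau q\to\infty$, we have $b\to\infty$.

Let $\bar q,\bar b,\bar\Delta,\bar N$ be the corresponding objects for generation $j+k$, and put $\lambda:=(1-\bar q)/(1-q)$. Then $\lambda\to m(\theta)^k$ and $\bar b/b\to m(\theta)^k(j_0+k)/j_0$. Using \eqref{eq:cov} and the identity $\Cov(K_s^{(j)},\pi(t))=(s\wedge t)q_j(s)$, we find
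\begin{align*}
\frac{\Cov(N(s\tau),\bar N(t\tau))}{b}&=\frac1{q(1-q)}\Big(\sum_{|\rr|=k}\int_{J_\rr(s,t)}q_j(x\tau)\dd x-(s\wedge t)\big(\bar qq_j(s\tau)+qq_{j+k}(t\tau)-q\bar q\big)\Big)\\
&=(s\wedge t)\lambda+\sum_{|\rr|=k}\int_{J_\rr(s,t)}\Delta(x)\dd x-(s\wedge t)\bar q\big(\Delta(s)+\lambda\bar\Delta(t)\big).
\end{align*}
This converges to $C_{\theta,k}(s,t)$ locally uniformly, both for $\theta=1$ and for $\theta>1$. Since $C_{\theta,0}(1,1)=2-(2^\theta-1)/\theta\geq1/2$, standardization leads to \eqref{eq:Y}. It remains to check \eqref{H1}--\eqref{H3}.

We have just seen that $\Var N(s\tau)=O(b)$. Since $g(n)=\ind_{\{n=0\}}-q$,
$$\E U(s\tau)=q(1-q)\Delta(s),\qquad\E Q(s\tau)=q(1-q)\big(1+(1-2q)\Delta(s)\big).$$
By convexity, $\Var U(t)\leq-q_j'(t)\leq2(q_j(t/2)-q_j(t))/t$. These relations give \eqref{H1}. They also give \eqref{H3}, because either $\Delta\to0$ or $q\to1$.

For \eqref{H2}, write $f(n)=(1-q)\ind_{\{n\geq1\}}-q(n-1)_+$. The fourth central moment of $\ind_{\{\pi(y)\geq1\}}$ is at most $y\e^{-y}$, and that of $(\pi(y)-1)_+$ is at most $Cy^2$ for all $y>0$. So the sum in \eqref{H2} is $O(b)+O(q^4\Lambda)$. By \eqref{eq:Lambda},
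$$\frac{q^4\Lambda}{b^2}\leq\frac{2q^2y^*}{\tau(1-q)}.$$
If $j_0<\infty$, the right-hand side tends to $0$ because $q\to0$ and $y^*\leq\tau$. Let $j_0=\infty$, and let $\delta\in(0,1]$ be the ratio of the second largest of the $p_k$ to the largest. Changing one letter in a most probable word produces at least $j$ boxes with $y_\rr\geq\delta\max_{\rr'}y_{\rr'}$. Hence either $y^*=1$ or $\tau(1-q)\geq j\delta(1-\e^{-\delta})y^*$. In both cases the right-hand side tends to $0$. This proves \eqref{H2} and part (b).

\smallskip\noindent{\sc Proof of (c).} Let $n:=\lfloor\tau\rfloor$. The nonnegative integer $n-\mathcal K_n^{(j)}$ does not exceed the number of pairs of balls sharing a box, so its mean is at most $n^2m(2)^j$, which is bounded. Therefore $\hK^{(j)}(T,0)$ has an atom whose mass is bounded away from zero. This rules out a continuous limit law.\qed

\section{Proof of Theorem \ref{thm:criterion}}

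Sufficiency in both parts, convergence in the $J_1$-topology and the criterion for independence follow from Theorem \ref{thm:all}(a) with $j=1$. Necessity in (a) is contained in the next lemma. Write $K_t:=K^{(1)}_t$, $\Phi(t):=\E K_t$ and $\Psi(t):=\Var K_t$. By \eqref{eq:cov}, $\Psi(t)=\Phi(2t)-\Phi(t)=t\int_1^2q_1(xt)\dd x$, whence
\begin{equation}\label{eq:Psi}
\Psi(\lambda t)\leq\lambda\Psi(t),\qquad\lambda\geq1.
\end{equation}

\begin{lemma}\label{lem:converse}
If $(\bK^{(1)}(T,0),\bK^{(1)}(T,u))$ converges in distribution for every $u\geq0$, then \eqref{R} holds for some $\alpha\in[0,1]$.
\end{lemma}
\begin{proof}
Since $K_t$ is a sum of independent indicators,
\begin{equation}\label{eq:moments}
\E|K_t-\Phi(t)|\leq2\Psi(t),\qquad\E(K_t-\Phi(t))^4\leq\Psi(t)+3\Psi(t)^2.
\end{equation}

{\sc Step 1.} We show that $\Psi(t)\to\infty$. Suppose not, and let $Y$ be the limit of $\bK^{(1)}(T,0)$. The function $\Psi$ is continuous, and $\Psi(p_k^{-1}\log2)\geq1/4$ for all $k$. So $\Psi$ has a finite positive limit along some sequence tending to infinity. By \eqref{eq:moments} and because $K_t$ is an integer, $Y$ has variance $1$ and is concentrated on a lattice. In particular, it has two distinct atoms $y_1$ and $y_2$.

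The function $\Phi$ is continuous and unbounded. Given $z\in[0,1)$, we can thus find $t_n\to\infty$ with $\Phi(t_n)\in z+\Z$ and $\Psi(t_n)^{1/2}\to\sigma_z\in[0,\infty]$. If $\sigma_z=0$, then $Y=0$ by \eqref{eq:moments}. If $\sigma_z=\infty$, then $Y$ is normal. Both are impossible, so that $\sigma_z\in(0,\infty)$ and $\sigma_zY+z\in\Z$ a.s. The relation $\sigma_z(y_1-y_2)\in\Z$ leaves countably many possible values for $\sigma_z$. Then $z\in\Z-\sigma_zy_1$ leaves countably many values for $z$, a contradiction.

{\sc Step 2.} By Step 1, \eqref{eq:Psi} and \eqref{eq:moments}, the fourth moments of $\bK^{(1)}(T,u)$ are bounded for each $u\geq0$. So the second moments converge. In view of \eqref{eq:cov}, this means that
$$\frac{\Psi(\lambda t)}{\Psi(t)}\quad\text{and}\quad\frac{\Phi((1+\lambda)t)-\Phi(\lambda t)}{\Psi(t)}$$
have finite limits as $t\to\infty$ for each $\lambda\geq1$. The first limit is at least $1$ because $\Psi(t)\to\infty$, and at most $\lambda$ by \eqref{eq:Psi}. Hence $\Psi$ is regularly varying of some index $\alpha\in[0,1]$.

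Replacing $t$ with $t/\lambda$ in the second ratio shows that $\omega(x):=\lim_{t\to\infty}(\Phi(xt)-\Phi(t))/\Psi(t)$ exists for $x\in(1,2]$. It then exists for all $x>1$ and satisfies $\omega(xy)=\omega(x)+x^\alpha\omega(y)$. As $\omega$ is monotone and $\omega(2)=1$, we conclude that $\omega(x)=C\int_1^xy^{\alpha-1}\dd y$ with $C>0$. Finally,
$$(x-1)tq_1(xt)\leq\Phi(xt)-\Phi(t)\leq(x-1)tq_1(t).$$
Letting $t\to\infty$ and then $x\downarrow1$ gives $tq_1(t)\sim C\Psi(t)$. By Lemma \ref{lem:basic}, \eqref{R} holds.
\end{proof}

Suppose now that the finite-dimensional distributions of $(\bK^{(j)}(T))_{j\geq1}$ converge. Then \eqref{R} holds. By Propositions \ref{prop:early} and \ref{prop:inv}(a) and Lemma \ref{lem:verify}, the covariance of $\bK^{(1)}(T,0)$ and $\bK^{(2)}(T,0)$ converges. Relation \eqref{eq:covasym} does not need \eqref{S}, and shows that this covariance is asymptotic to a positive constant times $(q_1(\tau)/q_2(\tau))^{1/2}$. By Proposition \ref{prop:early}, $\oF_2(x)/\oF_1(x)$ therefore has a limit in $[1,\infty]$.

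Theorem 3 of \cite{FK} says that, for any nonnegative $X$ with unbounded support, such a limit must equal $2\E\e^{\hat\gamma X}$, where $\hat\gamma:=\sup\{\gamma:\E\e^{\gamma X}<\infty\}$. Here $\hat\gamma=1-\alpha$ and $\E\e^{\hat\gamma X}=m(\alpha)$. This is \eqref{S}.\qed

\section{Proof of Theorem \ref{thm:Pi}}

\noindent{\sc Proof that (a) implies (d).} By Lemma \ref{lem:basic}, $({\rm R}_0)$ holds. Put $b_i:=\tau q_{j_i}(\tau)$. Proposition \ref{prop:early} gives $q_{j_i}(s\tau)/q_{j_i}(\tau)\to1/s$. By Lemma \ref{lem:verify}, both parts of Proposition \ref{prop:inv} apply to the triples $(j_i,\ind_{\{\cdot\geq l\}},b_i)$. So it suffices to find the limiting covariances in the Poissonized scheme.

Let $i<i'$. Since $q_{j_{i'}}\geq q_{j_i+1}$ and $m(0)=\infty$, Proposition \ref{prop:early} shows that $b_i=o(b_{i'})$. By \eqref{eq:cross},
$$\Cov\big(K^{(j_i)}_{s\tau}(l),K^{(j_{i'})}_{t\tau}(k)\big)=O(b_i)=o\big((b_ib_{i'})^{1/2}\big).$$

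Within a generation $j=j_i$, consider the measure $\nu_T:=q_j(\tau)^{-1}\sum_{|\rr|=j}p_\rr\delta_{\tau p_\rr}$. Its Laplace transform $q_j(s\tau)/q_j(\tau)$ tends to $1/s$. Hence $\e^{-\varepsilon y}\nu_T(\dd y)$ converges weakly to $\e^{-\varepsilon y}\dd y$ on $[0,\infty)$ for each $\varepsilon>0$. The function
$$\chi(y):=y^{-1}\Cov\big(\ind_{\{\pi(sy)\geq l\}},\ind_{\{\pi(ty)\geq k\}}\big)$$
is continuous on $(0,\infty)$, and $|\chi(y)|\leq C_lt\e^{-sy/2}$ by the proof of \eqref{eq:cross}. Therefore
$$b_i^{-1}\Cov\big(K^{(j)}_{s\tau}(l),K^{(j)}_{t\tau}(k)\big)=\int\chi\,\dd\nu_T~\to~\int_0^\infty\chi(y)\dd y=\Sigma_{l,k}(s,t).$$
This proves (d). Clearly, (d) implies (b) and (c).

\smallskip\noindent{\sc Proof that each of (b) and (c) implies (a).} It is enough to show that
\begin{equation}\label{eq:pair}
(\bK^{(1)}(T,0),\bK^{(1)}(T,u))\text{ converges in distribution to }(Z(0),Z(u))\text{ for all }u\geq0.
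\end{equation}
Indeed, Lemma \ref{lem:converse} then gives \eqref{R}. By Theorem \ref{thm:all}(a), the limit of $\bK^{(1)}(T,u)$ has variance $\e^{\alpha u}$. So $\alpha=0$, that is, $\rho\in\Pi$.

Under (b), \eqref{eq:pair} is obvious. Assume (c), and write $\mathcal K_n:=\mathcal K^{(1)}_n$. The $(n+1)$th ball hits an empty box with probability $\sum_kp_k(1-p_k)^n\leq q_1(n)$. Also, $K_t=\mathcal K_{\pi(t)}$, where $\pi(t)$ is independent of $(\mathcal K_n)$. Thus, for large $t$,
$$\E|\mathcal K_{\lfloor t\rfloor}-K_t|\leq2t^{1/2}q_1(0.9t)+t\PP\{\pi(t)<0.9t\}.$$
By Jensen's inequality, $\Psi(t)\geq\frac t2q_1(1.5t)\geq\frac t2q_1(0.9t)^{5/3}$. Since $q_1(t)\to0$, it follows that
\begin{equation}\label{eq:L1}
\E|\mathcal K_{\lfloor t\rfloor}-K_t|=o(\Psi(t)^{1/2})+o(1),\qquad t\to\infty.
\end{equation}
If $\Psi$ were bounded along a sequence, then along it $\mathcal K_{\lfloor t\rfloor}-\Phi(t)$ would be bounded in $L^1$. The integer-valued variable $\mathcal K_{\lfloor t\rfloor}$ would then have an atom of mass bounded away from zero, contrary to (c). So $\Psi(t)\to\infty$, and $\bK^{(1)}(T,0)$ is asymptotically standard normal. By \eqref{eq:L1}, (c) and the convergence of types theorem, $\Var\mathcal K_{\lfloor t\rfloor}\sim\Psi(t)$. Now \eqref{eq:L1} and \eqref{eq:Psi} show that $\hK^{(1)}(T,u)-\bK^{(1)}(T,u)\to0$ in probability for each $u\geq0$. This gives \eqref{eq:pair}.

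\smallskip\noindent{\sc Proof of the last claim.} Let $\rho\in\Pi$. If $j(T)=o(T)$, both relations follow from (d). Otherwise, choose a sequence along which $j(T)/T\to c\in(0,\infty]$ and $\e^{2T}m(2)^{j(T)}$ either is bounded or tends to infinity. Since $m(0)=\infty$, we have $\theta(c)>0$. Along this sequence, by Theorem \ref{thm:all}, the process $\bK^{(j(T))}(T)$ has a limit whose variance $\e^{(\theta(c)\wedge1)u}$ is not constant. The process $\hK^{(j(T))}(T)$ either has a limit with variance $\e^{\theta(c)u}$ or is not asymptotically standard normal at $u=0$. Hence neither process converges to $Z$.\qed

\end{document}
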